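\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\amin}{\underline{\alpha}}
\newcommand{\amax}{\overline{\alpha}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dimlc}{\dim_{loc}}
\DeclareMathOperator{\dimulc}{\overline{\dim}_{loc}}
\DeclareMathOperator{\dimllc}{\underline{\dim}_{loc}}

\begin{document}
\title[Local dimensions of random measures]{Local dimensions of strongly
separated random homogeneous self-similar measures: a short proof}
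\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hare, Hare and Troscheit on the local
dimensions and multifractal spectrum of random homogeneous self-similar
measures under the uniform strong separation condition. It rests on two
elementary inequalities. One compares a sum with its largest term and
identifies the interval of local dimensions. The other compares two auxiliary
measures and yields concentration, convexity and the Legendre formula at once.
No derivative is computed, and a single explicit set of full probability
serves for all exponents.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the multifractal analysis of measures built from finitely
many iterated function systems (IFS), one of which is drawn at random at each
level of the construction and applied to every piece of that level.

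For a single, strongly separated IFS the theory goes back to Cawley and
Mauldin \cite{CM}. The local dimensions fill a closed interval, and the
Hausdorff dimensions of their level sets are given by the Legendre transform
of an implicitly defined function $\beta$. The standard proof can be found in
\cite[Chapter 11]{Fal}. Rutar \cite{Ru} gives another, based on the method of
types and Lagrange duality.

Random versions have been obtained through the thermodynamic formalism by
Kifer \cite{Ki}, by Mayer, Skorulski and Urba\'nski \cite{MSU} and by Yuan
\cite{Yu}. Closely related deterministic models are the Moran measures with
prescribed letter frequencies of Wu \cite{Wu} and the inhomogeneous Bernoulli
products of Batakis and Testud \cite{BT}.

For random homogeneous self-similar measures with uniform strong separation,
Hare, Hare and Troscheit \cite[Theorem 3.3]{HHT} determined the attainable
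lower, upper and exact local dimensions, together with the Hausdorff
dimensions of the three kinds of level sets. (We follow the numbering of the
arXiv version.) Most of their proof is an analysis of $\beta$. They compute
$\beta'$, find its limits at $\pm\infty$ through three lemmas on extremal
choices of maps, and compute $\beta''$ to obtain convexity. A Chernoff
estimate with a Taylor expansion shows where certain auxiliary measures
$\nu_q$ are concentrated, and a compactness argument on digit frequencies
confines the local dimensions to an interval $[\amin,\amax]$.

Our aim is to prove the same theorem with none of these steps. We keep the
measures $\nu_q$, the mass distribution principle and the points that realize
$\amin$ and $\amax$, and replace the rest by two observations. First, $\beta$
stays within a bounded distance of $\max(-\amin q,-\amax q)$. This rules out
local dimensions outside $[\amin,\amax]$ and shows that
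$t\mapsto\beta(t)+\alpha t$ has a minimum for each $\alpha\in(\amin,\amax)$.
Second, the cylinders around a $\nu_q$-typical point cannot receive much more
mass from $\nu_t$ than from $\nu_q$. This says that if $a$ is the lower or
upper local dimension at such a point, then $q$ minimizes
$t\mapsto\beta(t)+at$. Hence $a=-\beta'(q)$, the function $\beta$ lies above
its tangents, and the infimum in its Legendre transform is attained at $q$.

The tools themselves are classical. The comparison of two measures is the
likelihood ratio lemma of information theory, as used by Algoet and Cover
\cite[Lemma 1]{AC}. The principle that differentiability of $\beta$ forces
the auxiliary measures to concentrate appears in \cite{BMP}; see also
\cite{BP,BT}. For one IFS, the asymptotes of $\beta$ are well known
\cite{CM,Fal}. What we contribute is the reduction of the whole theorem to
these two inequalities.

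Section \ref{sec:2} describes the model and states the one result from
dimension theory that we quote. The theorem is stated and proved in Section
\ref{sec:3}. The overlapping systems of finite type, which are also studied in
\cite{HHT}, are not considered here.

\section{Notation and Preliminaries}\label{sec:2}

\subsection{Random attractors}

Let $\Omega=\{1,\dots,m\}^{\mathbb{N}}$ carry the Bernoulli measure $\Prob$
with weights $\theta_1,\dots,\theta_m>0$. For each letter $j$, let
$\fS_j=\{S_{j,k}:k\in\I_j\}$ be a finite, non-empty family of similarities of
$\R^d$ with ratios $r_{j,k}\in(0,1)$. The least and greatest of all these
ratios are denoted by $r_{\min}$ and $r_{\max}$. With
$\fS=\{\fS_1,\dots,\fS_m\}$, the pair $(\fS,\Prob)$ is a \emph{random
homogeneous iterated function system (RIFS)}.

Take a non-empty compact set $K$ with $S_{j,k}(K)\subseteq K$ for all $j,k$.
Given $\omega\in\Omega$ and a \emph{coding}
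$\sigma\in\Lambda_\omega=\prod_{i\geq1}\I_{\omega_i}$, the nested sets
$S_{\omega_1,\sigma_1}\circ\dots\circ S_{\omega_n,\sigma_n}(K)$ shrink to a
point $\Pi_\omega(\sigma)$ that does not depend on $K$. The \emph{random
attractor} is $K_\omega=\Pi_\omega(\Lambda_\omega)$.

Let $\Omega_0$ be the set of sequences in which each letter $j$ has asymptotic
frequency $\theta_j$. The strong law of large numbers gives
$\Prob(\Omega_0)=1$, and this is our only use of the randomness of $\omega$.
For $\omega\in\Omega_0$ and any real numbers $c_1,\dots,c_m$,
\begin{equation}\label{freq}
\frac1n\sum_{i=1}^n c_{\omega_i}\longrightarrow\sum_{j=1}^m\theta_jc_j .
\end{equation}

\subsection{Random measures and local dimensions}

For each $j$, fix a probability vector $(p_{j,k})_{k\in\I_j}$ with positive
entries. The \emph{random homogeneous self-similar measure} $\mu_\omega$ is
the law of $\Pi_\omega(\sigma)$ when the digits $\sigma_i$ are independent and
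$\sigma_i=k$ with probability $p_{\omega_i,k}$. These are the measures that
solve the invariance equation
$\mu_\omega=\sum_kp_{\omega_1,k}\,
\mu_{\omega_2\omega_3\dots}\circ S_{\omega_1,k}^{-1}$
used as the definition in \cite{HHT}.

The \emph{lower} and \emph{upper local dimensions} of a measure $\nu$ at $x$,
written $\dimllc\nu(x)$ and $\dimulc\nu(x)$, are the lower and upper limits of
$\log\nu(B(x,\delta))/\log\delta$ as $\delta\to0^+$. When they agree, their
common value is the \emph{local dimension} $\dimlc\nu(x)$. Set
\begin{align*}
\underline{E}_{\omega,\alpha}&=\{x\in K_\omega:\dimllc\mu_\omega(x)=\alpha\},\\
\overline{E}_{\omega,\alpha}&=\{x\in K_\omega:\dimulc\mu_\omega(x)=\alpha\},
\end{align*}
and $E_{\omega,\alpha}=\underline{E}_{\omega,\alpha}\cap
\overline{E}_{\omega,\alpha}$. All three are Borel sets. We will use the mass
distribution principle in the following textbook form.

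\begin{proposition}[{\cite[Proposition 2.3]{Fal}}]\label{mdp}
Let $\nu$ be a finite Borel measure on $\R^d$ and let $E$ be a Borel set.
\begin{enumerate}
\item[(a)] If $\nu(E)>0$ and $\dimllc\nu(x)\geq s$ for all $x\in E$, then
$\dim_HE\geq s$.
\item[(b)] If $\dimllc\nu(x)\leq s$ for all $x\in E$, then $\dim_HE\leq s$.
\end{enumerate}
\end{proposition}

\section{Multifractal Analysis under Uniform Strong Separation}\label{sec:3}

\subsection{Separation and cylinders}

\begin{definition}
The RIFS satisfies the \textbf{uniform strong separation condition (USSC)} if
$K$ can be chosen so that, for some $\epsilon>0$, the sets $S_{j,k}(K)$ and
$S_{j,l}(K)$ are at distance at least $\epsilon$ for every $j$ and all
distinct $k,l\in\I_j$.
\end{definition}

In \cite{HHT} the set $K$ is also taken to have minimal diameter, which we do
not need. From now on we assume the USSC and fix $\omega\in\Omega_0$.

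Each $x\in K_\omega$ then has exactly one coding $\sigma$. Let $C_n(x)$ be the
\emph{level $n$ cylinder} consisting of the points of $K_\omega$ whose codings
begin with $\sigma_1,\dots,\sigma_n$. The cylinders of level $n$ partition
$K_\omega$, and $\mu_\omega(C_n(x))=\prod_{i=1}^np_{\omega_i,\sigma_i}$. For a
probability measure $\nu$ with support $K_\omega$, put
\begin{equation*}
\rho_n(x)=\prod_{i=1}^nr_{\omega_i,\sigma_i}
\qquad\text{and}\qquad
d_n(\nu,x)=\frac{\log\nu(C_n(x))}{\log\rho_n(x)} .
\end{equation*}
As usual, balls may be replaced by cylinders.

\begin{lemma}\label{cyl}
For every $x\in K_\omega$, we have $\dimllc\nu(x)=\liminf_nd_n(\nu,x)$ and
$\dimulc\nu(x)=\limsup_nd_n(\nu,x)$.
\end{lemma}

\begin{proof}
Write $\rho_n=\rho_n(x)$, with $\rho_0=1$. If the codings of $x$ and $y$ first
differ in position $i\leq n$, then
$|x-y|\geq\epsilon\rho_{i-1}>\epsilon\rho_n$. So for any $b>\diam K$,
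\begin{equation*}
K_\omega\cap B(x,\epsilon\rho_n)\subseteq C_n(x)\subseteq B(x,b\rho_n).
\end{equation*}
Since $r_{\min}\leq\rho_{n+1}/\rho_n\leq r_{\max}$ and $\nu(B(x,\delta))$ is
monotone in $\delta$, the two local dimensions are the lower and upper limits
of $\log\nu(B(x,c\rho_n))/\log\rho_n$, for any fixed $c>0$. The choices $c=b$
and $c=\epsilon$ bound $d_n(\nu,x)$ from below and above.
\end{proof}

\subsection{The multifractal spectrum of RIFS satisfying the USSC}

For a choice of maps $\kappa=(k_1,\dots,k_m)\in\I_1\times\dots\times\I_m$, let
\begin{equation*}
P_\kappa=\prod_{j=1}^mp_{j,k_j}^{\theta_j},\qquad
R_\kappa=\prod_{j=1}^mr_{j,k_j}^{\theta_j},\qquad
\alpha_\kappa=\frac{\log P_\kappa}{\log R_\kappa},
\end{equation*}
and put $\amin=\min_\kappa\alpha_\kappa$ and $\amax=\max_\kappa\alpha_\kappa$.
For $q\in\R$, define $\beta(q)$ by
\begin{equation}\label{beta}
\prod_{j=1}^mD_j(q)^{\theta_j}=1,\qquad\text{where }
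D_j(q)=\sum_{k\in\I_j}p_{j,k}^q\,r_{j,k}^{\beta(q)} .
\end{equation}
The function $\sum_j\theta_j\log\sum_kp_{j,k}^qr_{j,k}^s$ is smooth in
$(q,s)$, and its partial derivative in $s$ is at most $\log r_{\max}<0$. Thus
$\beta$ is well defined, and it is differentiable by the implicit function
theorem.

We can now state \cite[Theorem 3.3]{HHT}, with the set of full probability
made explicit and independent of $\alpha$.

\begin{theorem}\label{thm:main}
Suppose that $(\fS,\Prob)$ satisfies the USSC. The following hold for every
$\omega\in\Omega_0$, and hence almost surely.
\begin{enumerate}
\item[(i)] The function $\beta$ is convex.
\item[(ii)] For each $\alpha\in(\amin,\amax)$ there exists $q_\alpha\in\R$
with $\alpha=-\beta'(q_\alpha)$, and
\begin{align*}
\dim_HE_{\omega,\alpha}&=\dim_H\underline{E}_{\omega,\alpha}
=\dim_H\overline{E}_{\omega,\alpha}\\
&=\inf_{q\in\R}(\beta(q)+\alpha q)
=\beta(q_\alpha)-q_\alpha\beta'(q_\alpha).
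\end{align*}
\item[(iii)] The sets of local dimensions, of lower local dimensions and of
upper local dimensions of $\mu_\omega$ at points of $K_\omega$ are all equal
to $[\amin,\amax]$.
\end{enumerate}
\end{theorem}

\begin{example}
If all the maps in $\fS_j$ have the same ratio $r_j$, then
$\beta(q)=-\sum_j\theta_j\log\sum_kp_{j,k}^q\big/\sum_j\theta_j\log r_j$. The
endpoints $\amin$ and $\amax$ come from choosing, respectively, a most likely
and a least likely map in each $\fS_j$.
\end{example}

The first of our two inequalities compares each $D_j(q)$ with its largest
term.

\begin{lemma}\label{bounds}
There is a constant $A$ such that, for all $q\in\R$,
\begin{equation*}
0\leq\beta(q)+\min(\amin q,\amax q)\leq A .
\end{equation*}
\end{lemma}

\begin{proof}
Let $N=\max_j\card\I_j$ and
\begin{equation*}
M=\prod_{j=1}^m\Bigl(\max_{k\in\I_j}p_{j,k}^q\,r_{j,k}^{\beta(q)}\Bigr)^{\theta_j}
=\max_\kappa P_\kappa^qR_\kappa^{\beta(q)}
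=\max_\kappa R_\kappa^{\beta(q)+\alpha_\kappa q}.
\end{equation*}
By \eqref{beta}, $M\leq1\leq NM$. As $R_\kappa\leq r_{\max}<1$, every exponent
$\beta(q)+\alpha_\kappa q$ is non-negative, and at least one is at most
$A=\log N/|\log r_{\max}|$. The least of these exponents is
$\beta(q)+\min(\amin q,\amax q)$.
\end{proof}

The second inequality concerns the auxiliary measures of \cite{Fal,HHT}. Let
$\nu_q$ be defined like $\mu_\omega$, but with the probabilities
$p_{j,k}^qr_{j,k}^{\beta(q)}/D_j(q)$ in place of $p_{j,k}$. Then
\begin{equation*}
\nu_q(C_n(x))=\frac{\mu_\omega(C_n(x))^q\,\rho_n(x)^{\beta(q)}}
{D_{\omega_1}(q)\cdots D_{\omega_n}(q)} .
\end{equation*}
The logarithm of the denominator is $o(n)$ by \eqref{freq} and \eqref{beta},
while $|\log\rho_n(x)|\geq n|\log r_{\max}|$. So for every $q\in\R$ and
$x\in K_\omega$,
\begin{equation}\label{tilt}
d_n(\nu_q,x)=\beta(q)+q\,d_n(\mu_\omega,x)+o(1)\qquad\text{as }n\to\infty .
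\end{equation}
The sequence $d_n(\mu_\omega,x)$ is bounded, since it lies between the least
and greatest of the numbers $\log p_{j,k}/\log r_{j,k}$. Let $L(x)$ be its set
of limit points. By Lemma \ref{cyl}, $\min L(x)$ and $\max L(x)$ are the lower
and upper local dimensions of $\mu_\omega$ at $x$.

\begin{proposition}\label{key}
Let $q\in\R$ and $\alpha=-\beta'(q)$. Then $\nu_q(E_{\omega,\alpha})=1$, and
\begin{equation}\label{support}
\beta(t)+\alpha t\geq\beta(q)+\alpha q\qquad\text{for all }t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Since $\nu_t$ is a probability measure, the level $n$ cylinders $C$ with
$\nu_t(C)>n^2\nu_q(C)$ have total $\nu_q$-measure at most $n^{-2}$. By the
Borel--Cantelli lemma, $\nu_q$-almost every $x$ has the following property:
for each rational $t$,
\begin{equation*}
\nu_t(C_n(x))\leq n^2\nu_q(C_n(x))\qquad\text{for all large }n .
\end{equation*}
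Fix such an $x$. Taking logarithms and dividing by $\log\rho_n(x)<0$ gives
$d_n(\nu_t,x)\geq d_n(\nu_q,x)-o(1)$. Let $a\in L(x)$ and pass to a
subsequence along which $d_n(\mu_\omega,x)\to a$. By \eqref{tilt},
\begin{equation*}
\beta(t)+at\geq\beta(q)+aq
\end{equation*}
for all rational $t$, and by continuity for all real $t$. The differentiable
function $t\mapsto\beta(t)+at$ thus has a minimum at $q$, which forces
$a=-\beta'(q)=\alpha$. Hence $L(x)=\{\alpha\}$, that is,
$x\in E_{\omega,\alpha}$, and the last display is \eqref{support}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) By \eqref{support}, $\beta$ is the supremum of its tangent lines, so it is
convex.

(ii) Let $\alpha\in(\amin,\amax)$. The lower bound in Lemma \ref{bounds} gives
\begin{equation*}
\beta(t)+\alpha t\geq|t|\min(\alpha-\amin,\amax-\alpha)\longrightarrow\infty
\qquad\text{as }|t|\to\infty .
\end{equation*}
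The left side therefore attains its minimum $s$ at some point $q=q_\alpha$.
There $\beta'(q)=-\alpha$, and $s=\beta(q)-q\beta'(q)$.

On $E_{\omega,\alpha}$ we have $\dimlc\nu_q(x)=s$, by \eqref{tilt} and Lemma
\ref{cyl}, and $\nu_q(E_{\omega,\alpha})=1$ by Proposition \ref{key}. Now let
$E$ be either $\underline{E}_{\omega,\alpha}$ or
$\overline{E}_{\omega,\alpha}$. Each $x\in E$ has $\alpha\in L(x)$, so
\eqref{tilt} shows that $s$ is a limit point of $d_n(\nu_q,x)$, whatever the
sign of $q$. Thus $\dimllc\nu_q(x)\leq s$ on $E$. As
$E_{\omega,\alpha}\subseteq E$, Proposition \ref{mdp} yields
\begin{equation*}
s\leq\dim_HE_{\omega,\alpha}\leq\dim_HE\leq s .
\end{equation*}

(iii) Let $x\in K_\omega$ and $a\in L(x)$. Since $d_n(\nu_q,x)\geq0$, equation
\eqref{tilt} gives $\beta(q)+aq\geq0$ for every $q$. Combined with the upper
bound in Lemma \ref{bounds}, this says that
\begin{equation*}
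\min(\amin q,\amax q)-aq\leq A\qquad\text{for all }q\in\R .
\end{equation*}
Letting $q\to+\infty$ gives $a\geq\amin$, and letting $q\to-\infty$ gives
$a\leq\amax$. So all lower and upper local dimensions lie in $[\amin,\amax]$.

Conversely, each $\alpha\in(\amin,\amax)$ is a local dimension, because
$\nu_{q_\alpha}(E_{\omega,\alpha})=1$. For the endpoints, take any
$\kappa=(k_1,\dots,k_m)$ and let $x$ have the coding $\sigma_i=k_{\omega_i}$.
By \eqref{freq}, $\frac1n\log\mu_\omega(C_n(x))\to\log P_\kappa$ and
$\frac1n\log\rho_n(x)\to\log R_\kappa$. Hence
$\dimlc\mu_\omega(x)=\alpha_\kappa$, and in particular $\amin$ and $\amax$ are
attained.
\end{proof}

\end{document}
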